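\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\begin{document}

\title[A short proof of $5/6$-superdiffusion]{A short proof of the $5/6$-superdiffusion of energy for charged harmonic oscillators in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saito, Sasada and Suda showed that the energy of a noisy chain of charged harmonic oscillators in a magnetic field obeys a linear phonon Boltzmann equation in the weak noise limit, and that rescaled solutions of this equation converge to a fractional diffusion with exponent $5/6$. We give short self-contained proofs of both theorems. The fractional limit follows from one algebraic identity and Duhamel's formula. It is uniform in space and in time away from zero, and its diffusion constant is explicit. The kinetic limit follows from a change of unknown in a closed equation for a $2\times2$ Wigner matrix.
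\end{abstract}

\maketitle

\section{Introduction}

In one-dimensional chains with several conserved quantities, energy typically spreads faster than diffusively. For anharmonic chains, fluctuating hydrodynamics \cite{S} points to the equation
\begin{equation}\label{frac}
\partial_t\mathbf e=-(-\Delta_y)^{s/2}\mathbf e
\end{equation}
with $s=\frac32$ or $s=\frac53$. Proofs are available for harmonic chains with a conservative noise, such as the model of \cite{BBO}. For that model Basile, Olla and Spohn \cite{BOS} derived a phonon Boltzmann equation in the weak noise limit. Jara, Komorowski and Olla \cite{JKO} then passed from the Boltzmann equation to \eqref{frac} with $s=\frac32$.

A magnetic field changes the exponent \cite{SS,TSS}. Saito, Sasada and Suda \cite{SSS} carried out both scaling limits for the charged chain and obtained $s=\frac53$. Their first step uses compactness. Their second step represents the solution by a Markov process, invokes the stable limit theorem of \cite{JKO}, and then decouples position from wave number by an ergodic argument. Cane \cite{C} also follows a probabilistic route to describe the crossover between the two exponents.

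Analytic methods for fractional limits of kinetic equations are known as well. The Laplace--Fourier method \cite{MMM} and the moment method \cite{M} produce weak limits; see \cite{BMP1} for degenerate collision frequencies. Strong limits have been obtained by a Hilbert expansion \cite{BMP2}. Bouin and Mouhot \cite{BM} construct a fluid eigenmode and obtain rates in a norm integrated over time. The theorem of \cite{SSS} asks for convergence at each fixed time and position, strongly in the wave number, for data that are not in local equilibrium.

The purpose of this paper is to prove the theorems of \cite{SSS} directly. After a Fourier transform in space, the Boltzmann equation reads $\partial_tf=A_pf$, where
\[
A_pf=\nu\av{rf}-(\nu+\ii p\omega')f .
\]
Here $\av{\cdot}$ is the average over phonons, $\omega$ is the dispersion relation, $\nu$ is the scattering rate, and $r=\nu/\av{\nu}$. The function $\phi_p=\nu/(\nu+\ii p\omega')$ is close to $1$ for small $p$, and it satisfies
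\[
A_p\phi_p=-\lambda(p)\,r
\]
for an explicit number $\lambda(p)\ge0$. It would be an eigenfunction if $r$ could be replaced by $\phi_p$. The discrepancy is essentially $1-r$, which has mean zero, and the semigroup forgets functions of mean zero. Duhamel's formula therefore gives $e^{tA_p}f\approx e^{-t\lambda(p)}\av f$ in $L^2$. The exponent comes from a single integral: on the lower branch $\omega'$ vanishes like $k$ and $\nu$ like $k^4$, so $\lambda(p)$ is of order $|p|^{5/3}$. No limit theorem, Laplace inversion or eigenvalue problem is involved.

The function $\phi_p$ is the Fourier form of Mellet's test function \cite{M}, and $\lambda(p)$ is essentially the symbol computed in \cite{MMM,BMP1}. Averaging out a defect of mean zero is a classical idea in singular perturbations of semigroups; see Kurtz \cite{K}. Our contribution is to combine them in Lemma \ref{key}, which gives the strong, fixed-time statement at once.

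For the kinetic limit we use the wave functions of \cite{SSS}, but conjugate the second one. The dynamics becomes complex linear, with noise terms of rank one, and all the second moments that we need satisfy one matrix equation. A change of unknown removes its oscillating entries. We then compare with the Boltzmann semigroup by Duhamel's formula, as Komorowski and St\c{e}pie\'n \cite{KS} did for the chain without a field. No compactness argument is needed.

Sections 2 and 3 introduce the notation and the model, and Section 4 states the results. Section 5 studies the semigroup $e^{tA_p}$. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 6 and 7. The proof of Theorem \ref{thm2} consists of Sections 5 and 7.1 only. Two short appendices treat positivity and uniqueness.

\section{Notations}

Let $\T=[-\frac12,\frac12)$ be the torus and let $X=\T\times\{1,2\}$. For a function $f$ on $X$ put
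\[
\av f=\frac12\sum_{j=1,2}\int_\T dk\,f(k,j),\qquad \|f\|_q=\av{|f|^q}^{1/q}.
\]
A star denotes the complex conjugate, or the conjugate transpose of a vector. The Fourier transforms on $\Z$ and in $y\in\R$ are
\[
\wh a(k)=\sum_{x\in\Z}e^{-2\pi\ii kx}a_x,\qquad \wh J(p,k,j)=\int_\R dy\,e^{-2\pi\ii py}J(y,k,j).
\]
Let $\bS$ be the space of smooth functions on $\R\times X$ whose derivatives of all orders decrease rapidly in $y$, with the norm
\[
\|J\|=\int_\R dp\,\|\wh J(p)\|_\infty .
\]
Its dual $\bS'$ carries the weak-$*$ topology. Its completion $\overline\bS$ consists of all $J$ with $\wh J\in L^1(\R;C(X))$, because sums of products $a(p)f(k,j)$ with $a\in C_0^\infty(\R)$ and $f$ smooth are dense in that space. Constants $C$ depend only on the parameters $B,\gamma,\alpha$ of the model.

\section{The Dynamics}

\subsection{Equations of motion}

We regard the planar displacement $q_x$ and velocity $v_x$ of the oscillator $x\in\Z$ as complex numbers. Fix $B\neq0$ and $\gamma>0$, and let $0<\epsilon<1$. The formal equations of \cite{SSS} are $dq_x=v_x\,dt$ and
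\begin{equation}\label{motion}
\begin{split}
dv_x={}&\big(-[\alpha*q]_x-\ii Bv_x+\epsilon\gamma[\Delta v]_x\big)dt\\
&+\ii\sqrt{\epsilon\gamma}\,\big((v_{x+1}-v_x)\,dw_x+(v_{x-1}-v_x)\,dw_{x-1}\big).
\end{split}
\end{equation}
Here $\Delta$ is the discrete Laplacian and the $w_x$ are independent real Wiener processes. The coupling $\alpha$ is real, even and exponentially decaying, with
\[
\wh\alpha(0)=0,\qquad \wh\alpha''(0)>0,\qquad \wh\alpha(k)>0\quad(k\ne0).
\]
The nearest neighbor chain is the case $\wh\alpha(k)=4\sin^2\pi k$.

\subsection{Wave functions}

Set
\[
\omega_{1}=\sqrt{\wh\alpha+\tfrac{B^2}4}+\tfrac B2,\qquad
\omega_{2}=\sqrt{\wh\alpha+\tfrac{B^2}4}-\tfrac B2,\qquad
\theta_j=\sqrt{\frac{\omega_j}{\omega_1+\omega_2}} .
\]
The $\omega_j$ are smooth and even, and have a common derivative $\omega'$. They satisfy $\omega_1\omega_2=\wh\alpha$ and $\omega_1+\omega_2\ge|B|$. The $\theta_j$ are Lipschitz, being square roots of nonnegative smooth functions on $\T$. Define
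\[
\Psi=\begin{pmatrix}\theta_1(\wh v-\ii\omega_2\wh q)\\ \theta_2(\wh v+\ii\omega_1\wh q)\end{pmatrix},\qquad
H=\begin{pmatrix}\omega_1&0\\0&-\omega_2\end{pmatrix}.
\]
Then $\wh v=\theta_1\Psi_1+\theta_2\Psi_2$, and without noise $\partial_t\Psi=-\ii H\Psi$. The wave functions of \cite{SSS} are
\[
\wh\psi_1(k)=\Psi_1(k),\qquad \wh\psi_2(k)=\Psi_2(-k)^* .
\]

\subsection{Rigorous definition of the dynamics}

Put
\[
g(k)=(1-e^{-2\pi\ii k})\begin{pmatrix}\theta_1(k)\\ \theta_2(k)\end{pmatrix},\qquad
g_x(k)=e^{-2\pi\ii kx}g(k),\qquad \xi_x=\int_\T dk\,g_x^*\Psi .
\]
Thus $\xi_x=v_x-v_{x+1}$ and $\wh\xi=g^*\Psi$, and \eqref{motion} becomes
\begin{equation}\label{sde}
d\Psi=-(\ii H+\epsilon\gamma\,gg^*)\Psi\,dt-\ii\sqrt{\epsilon\gamma}\sum_{x\in\Z}\xi_x\,g_x\,dw_x .
\end{equation}
Written for $\wh\psi_1$ and $\wh\psi_2$, this is the system that defines the process in \cite[Section 3.4]{SSS}.

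Since $\|g\|_{L^2}^2=2$, Parseval's identity gives $\sum_x\|\xi_xg_x\|_{L^2}^2=2\|g^*\Psi\|_{L^2}^2$. So \eqref{sde} is a linear equation in $L^2(\T;\C^2)$ with bounded drift and Hilbert--Schmidt noise coefficient, and it has a unique solution with continuous paths \cite[Theorem 7.4]{DZ}. In It\^o's formula for $\|\Psi\|_{L^2}^2$ the drift terms cancel by the same identity, and the coefficient of $dw_x$ is a multiple of $\operatorname{Re}(\ii|\xi_x|^2)=0$. Hence $\|\Psi\|_{L^2}$ is almost surely constant in time.

\subsection{Wigner distribution}

The initial law may depend on $\epsilon$. We assume that
\begin{equation}\label{K0}
K_0=\sup_{0<\epsilon<1}\epsilon\,\E\|\Psi(0)\|_{L^2}^2<\infty .
\end{equation}
The Wigner distribution is defined by
\begin{align*}
\wh\Omega^\epsilon(p,k,j,t)&=\frac\epsilon2\,\E\Big[\wh\psi_j\big(k-\tfrac{\epsilon p}2,\tfrac t\epsilon\big)^*\,\wh\psi_j\big(k+\tfrac{\epsilon p}2,\tfrac t\epsilon\big)\Big],\\
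\av{\Omega^\epsilon(t),J}&=\sum_{j=1,2}\int_\R dp\int_\T dk\,\wh\Omega^\epsilon(p,k,j,t)\,\wh J(p,k,j)^* .
\end{align*}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{bound}
|\av{\Omega^\epsilon(t),J}|\le K_0\|J\|,\qquad J\in\overline\bS,\ t\ge0 .
\end{equation}

\section{Main results}

Let $r(k,j)=|g_j(k)|^2=4\sin^2(\pi k)\,\theta_j(k)^2$, where $g_j(k)$ here means the $j$-th component of $g(k)$. This function is smooth, even in $k$ and positive for $k\ne0$, and $\av r=1$. The collision operator is
\begin{align*}
\cL f(k,j)&=\sum_{l=1,2}\int_\T dk'\,r(k,j)\,r(k',l)\big(f(k',l)-f(k,j)\big)\\
&=2r(k,j)\big(\av{rf}-f(k,j)\big).
\end{align*}
The next two statements are Theorems 1 and 2 of \cite{SSS}. The second is slightly strengthened.

\subsection{Boltzmann equation}

Write $\mathcal G=\frac1{2\pi}\omega'\partial_y+\gamma\cL$. This operator maps $\bS$ into itself.

\begin{theorem}\label{thm1}
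Assume \eqref{K0}, and let $\Omega^\epsilon(0)\to\Omega_0$ in $\bS'$ as $\epsilon\to0$. Then for each $t\ge0$, $\Omega^\epsilon(t)$ converges in $\bS'$ to a finite positive measure $\mu(t)$ on $\R\times X$. The family $\mu$ is the only family of finite positive measures such that, for all $J\in\bS$,
\begin{equation}\label{weak}
\partial_t\int J^*\,d\mu(t)=\int(\mathcal GJ)^*\,d\mu(t),\qquad \int J^*\,d\mu(0)=\av{\Omega_0,J}.
\end{equation}
\end{theorem}

\subsection{The $\frac56$ fractional diffusion equation}

Given $u_0\in\bS$, for instance $u_0\in C_0^\infty(\R\times X)$, let $u_N(y,k,j,t)$ be the bounded classical solution of
\begin{equation}\label{scaled}
\partial_tu_N+\frac{\omega'(k)}{2\pi N^{3/5}}\,\partial_yu_N=\gamma\cL u_N,\qquad u_N|_{t=0}=u_0 .
\end{equation}
It is unique, by integration along characteristics and Gronwall's inequality, and it is given by \eqref{uN} below.

\begin{theorem}\label{thm2}
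Let $\bar u_0(y)=\sum_j\int_\T dk\,u_0(y,k,j)$, and let $\bar u$ solve
\[
\partial_t\bar u=-D(-\Delta_y)^{5/6}\bar u,\qquad \bar u|_{t=0}=\bar u_0,\qquad
D=\frac{1}{24\pi^2}\,|B|^{-1/3}\gamma^{-2/3}\,\wh\alpha''(0).
\]
Then for every $t_0>0$,
\begin{equation}\label{main}
\lim_{N\to\infty}\ \sup_{y\in\R,\ t\ge t_0}\ \sum_{j=1,2}\int_\T dk\,\Big|u_N(y,k,j,Nt)-\frac12\bar u(y,t)\Big|^2=0 .
\end{equation}
Moreover, $\sum_j\int_\T dk\,u_N(y,k,j,Nt)\to\bar u(y,t)$ for all $y\in\R$ and $t\ge0$.
\end{theorem}

\begin{remark}
In \cite{SSS} the $L^2$ convergence is stated for each $y$ and each $t\ge0$. At $t=0$ it would say that $u_0=\frac12\bar u_0$, which is true exactly when $u_0$ does not depend on $(k,j)$. For general data the restriction to positive times is therefore necessary.
\end{remark}

\section{Semigroup associated to the Boltzmann equation}

Let $\nu=2\gamma r$. For $p\in\R$ define
\[
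A_pf=\gamma\cL f-\ii p\omega'f=\nu\av{rf}-(\nu+\ii p\omega')f .
\]
On each of $L^1(X)$, $L^2(X)$ and $C(X)$, this operator has norm at most $C(1+|p|)$ and depends continuously on $p$ in norm. Its adjoint with respect to $\av{fh^*}$ is $A_{-p}$.

On all three spaces $e^{tA_p}$ is a contraction for $t\ge0$. Indeed, $e^{t\gamma\cL}$ is a symmetric Markov semigroup and multiplication by $e^{-\ii tp\omega'}$ is an isometry, so the Lie product formula applies.

For $k\ne0$ set $\phi_p=\nu/(\nu+\ii p\omega')$, and let
\begin{equation}\label{lambda}
\lambda(p)=\av{\nu(1-\phi_p)}=\Big\langle\frac{\nu\,p^2\omega'^2}{\nu^2+p^2\omega'^2}\Big\rangle\ge0 .
\end{equation}
The second equality holds because the imaginary part of $\nu\phi_p$ is odd in $k$. Since $\av r=1$ and $\nu$ is a multiple of $r$,
\begin{equation}\label{identity}
A_p\phi_p=\nu\av{r\phi_p}-\nu=-\nu\av{r(1-\phi_p)}=-\lambda(p)\,r .
\end{equation}
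Also $|\phi_p|\le1$, and $\phi_p\to1$ almost everywhere as $p\to0$. Hence $\|\phi_p-1\|_2\to0$ and $\lambda(p)\to0$.

\begin{lemma}\label{key}
For every $f\in L^2(X)$,
\[
\big\|e^{tA_p}f-e^{-t\lambda(p)}\av f\big\|_2\longrightarrow0
\]
as $p\to0$ and $t\to\infty$, whatever their relative speed.
\end{lemma}

\begin{proof}
By linearity it suffices to treat the cases $\av f=0$ and $f=1$.

Suppose that $\av f=0$. The operator $\cL$ is self-adjoint and nonpositive. Its kernel consists of the constants, because $r>0$ almost everywhere. By the spectral theorem, $e^{T\gamma\cL}f\to0$ in $L^2$ as $T\to\infty$. Thus
\begin{equation}\label{forget}
\lim_{T\to\infty}\lim_{p\to0}\|e^{TA_p}f\|_2=\lim_{T\to\infty}\|e^{T\gamma\cL}f\|_2=0 .
\end{equation}
Since $\|e^{tA_p}f\|_2\le\|e^{TA_p}f\|_2$ for $t\ge T$, this settles the first case.

Now let $f=1$, and write $\lambda=\lambda(p)$. Differentiate $e^{-(t-s)\lambda}e^{sA_p}\phi_p$ in $s$ and use \eqref{identity} to get
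\[
e^{tA_p}\phi_p-e^{-t\lambda}\phi_p=\int_0^tds\,\lambda e^{-(t-s)\lambda}\,e^{sA_p}(\phi_p-r).
\]
The weight $\lambda e^{-(t-s)\lambda}$ is at most $\lambda$ and has integral at most $1$. Replace $\phi_p$ by $1$ in its three occurrences, and split the integral into $s\le T$ and $s>T$. By contractivity, for all $t,T\ge0$,
\[
\|e^{tA_p}1-e^{-t\lambda}\|_2\le3\|\phi_p-1\|_2+\lambda T\|1-r\|_2+\|e^{TA_p}(1-r)\|_2 .
\]
Let $p\to0$ and then $T\to\infty$. The right side tends to $0$, by \eqref{forget} applied to the mean zero function $1-r$.
\end{proof}

\begin{lemma}\label{symbol}
As $p\to0$, $\lambda(p)/|2\pi p|^{5/3}\to D$.
\end{lemma}

\begin{proof}
Changing the sign of $B$ exchanges $j=1$ and $j=2$, so assume $B>0$. Then $\theta_1^2\ge\frac12$. We also have
\[
\omega'=\frac{\wh\alpha'}{\omega_1+\omega_2},\qquad \theta_2^2=\frac{\wh\alpha}{\omega_1(\omega_1+\omega_2)} .
\]
Hence, as $k\to0$,
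\[
\frac{\omega'(k)}k\to c:=\frac{\wh\alpha''(0)}B,\qquad
\frac{\nu(k,2)}{k^4}\to b:=\frac{4\pi^2\gamma\,\wh\alpha''(0)}{B^2},
\]
and on all of $\T$,
\[
|\omega'(k)|\le C|k|,\qquad \nu(k,1)\ge C^{-1}k^2,\qquad C^{-1}k^4\le\nu(k,2)\le Ck^4 .
\]
The integrand in \eqref{lambda} is at most $\min(\nu,\,p^2\omega'^2/\nu)$. So $j=1$ contributes $O(p^2)$. For $j=2$ substitute $k=|p|^{1/3}s$. The integrand divided by $|p|^{4/3}$ is then at most $C\min(s^4,s^{-2})$, and dominated convergence gives
\[
\frac{\lambda(p)}{|p|^{5/3}}\to\frac12\int_\R ds\,\frac{bc^2s^4}{b^2s^6+c^2}
=\frac{c^{5/3}}{b^{2/3}}\int_0^\infty\frac{s^4\,ds}{1+s^6}
=\frac\pi3\,\frac{c^{5/3}}{b^{2/3}}=(2\pi)^{5/3}D .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{The Wigner matrix}

Fix $p$. For a function $f$ on $\T$ write $f_\pm(k)=f(k\pm\epsilon p/2)$. Consider the $2\times2$ matrix
\[
W(k,t)=\frac\epsilon2\,\E\big[\Psi_+\Psi_-^*\big](k,t/\epsilon).
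\]
Its $L^1(\T)$ norm is at most $K_0$, and
\[
\wh\Omega^\epsilon(p,k,1,t)=W_{11}(k,t),\qquad \wh\Omega^\epsilon(p,k,2,t)=W_{22}(-k,t).
\]
We have $(g_x)_+(g_x)_-^*=e^{-2\pi\ii\epsilon px}g_+g_-^*$, and Parseval's identity gives
\[
\sum_xe^{-2\pi\ii\epsilon px}|\xi_x|^2=\int_\T dk\,\wh\xi_+\wh\xi_-^{\,*}=\int_\T dk\,g_+^*\Psi_+\Psi_-^*g_- .
\]
It\^o's formula and \eqref{sde} therefore yield the closed equation
\begin{equation}\label{matrix}
\begin{split}
\partial_tW={}&-\frac\ii\epsilon(H_+W-WH_-)\\
&+\gamma\Big(g_+g_-^*\int_\T dk'\,g_+^*Wg_--g_+g_+^*W-Wg_-g_-^*\Big).
\end{split}
\end{equation}
To be precise, one applies It\^o's formula after integrating against a bounded function of $k$. The stochastic integrals have mean zero because $\|\Psi\|_{L^2}$ is conserved. Since $W$ is continuous in $t$ with values in $L^1$, and the right side of \eqref{matrix} is a bounded operator applied to $W$, the equation holds in $L^1$ in the classical sense.

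\subsection{Removing the oscillating entries}

Let $\eta=\epsilon(1+p^2)$, and let $O(\eta)$ stand for any term of $L^1$ norm at most $CK_0\eta$. In \eqref{matrix} we may replace $g_\pm$ by $g$, and $H_\pm$ by $H\pm\frac{\epsilon p}2H'$, at a cost $O(\eta)$. Write $\wh\Omega=\wh\Omega^\epsilon(p,\cdot,t)$ and $\Gamma=(W_{12},W_{21})$. We obtain
\begin{align}
\partial_t\wh\Omega&=A_p\wh\Omega+\mathcal K\Gamma+O(\eta),\label{diag}\\
\epsilon\,\partial_t\Gamma&=M\Gamma+O(\eta),\qquad M=-\ii(\omega_1+\omega_2)\operatorname{diag}(1,-1),\label{off}
\end{align}
where $\mathcal K$ is a bounded operator between $L^1$ spaces, independent of $\epsilon$, $p$ and $t$.

To check \eqref{diag}, look at the entry $(j,j)$ of \eqref{matrix}. The first term gives $-\ii p\omega'W_{11}$ or $+\ii p\omega'W_{22}$. In the second term, the diagonal part of $W$ gives
\[
\gamma\,r(k,j)\Big(\sum_{l=1,2}\int_\T dk'\,r(k',l)W_{ll}(k')-2W_{jj}(k)\Big),
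\]
and the off-diagonal part defines $\mathcal K\Gamma$. Now reflect $k$ in the entry $(2,2)$, using that $\omega'$ is odd and $r$ is even. For \eqref{off}, multiply the off-diagonal entries of \eqref{matrix} by $\epsilon$. Only the commutator $-\ii(HW-WH)$ is not $O(\eta)$.

Since $\omega_1+\omega_2\ge|B|$, the multiplier $M^{-1}$ is bounded. Put
\[
F=\wh\Omega-\epsilon\,\mathcal KM^{-1}\Gamma .
\]
Then $F-\wh\Omega=O(\epsilon)$. The terms $\mathcal K\Gamma$ cancel in $\partial_tF$, leaving
\[
\partial_tF=A_p\wh\Omega+O(\eta)=A_pF+O(\eta).
\]
Duhamel's formula and contractivity on $L^1$ now give
\begin{equation}\label{kinetic}
\big\|\wh\Omega^\epsilon(p,\cdot,t)-e^{tA_p}\wh\Omega^\epsilon(p,\cdot,0)\big\|_1\le CK_0\,\epsilon\,(1+t)(1+p^2).
\end{equation}

\subsection{Passage to the limit}

Define a contraction $U_t$ of $\overline\bS$ by $\wh{U_tJ}(p)=e^{tA_{-p}}\wh J(p)$. By \eqref{bound} and density, $\Omega_0$ extends to $\overline\bS$, and $\Omega^\epsilon(0)\to\Omega_0$ on all of $\overline\bS$. For $J\in\bS$, integrating \eqref{kinetic} against $\wh J^*$ gives
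\[
\lim_{\epsilon\to0}\av{\Omega^\epsilon(t),J}=\lim_{\epsilon\to0}\av{\Omega^\epsilon(0),U_tJ}=\av{\Omega_0,U_tJ}.
\]
By Appendix \ref{positive}, this limit equals $\int J^*d\mu(t)$ for a finite positive measure $\mu(t)$. Since $\wh{\mathcal GJ}(p)=A_{-p}\wh J(p)$, dominated convergence gives $\partial_tU_tJ=U_t\mathcal GJ$ in $\overline\bS$. Hence $\mu$ solves \eqref{weak}. Uniqueness is shown in Appendix \ref{unique}.\qed

\section{Proof of Theorem \ref{thm2}}

\subsection{Convergence of the solutions}

Write $p_N=N^{-3/5}p$, and note that $\bar u_0=2\av{u_0}$. By Fourier transform in $y$,
\begin{align}
u_N(y,\cdot,Nt)&=\int_\R dp\,e^{2\pi\ii py}\,e^{NtA_{p_N}}\wh u_0(p),\label{uN}\\
\tfrac12\bar u(y,t)&=\int_\R dp\,e^{2\pi\ii py}\,e^{-tD|2\pi p|^{5/3}}\av{\wh u_0(p)}.\notag
\end{align}
Consequently
\begin{multline*}
\sup_{y\in\R,\,t\ge t_0}\big\|u_N(y,\cdot,Nt)-\tfrac12\bar u(y,t)\big\|_2\\
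\le\int_\R dp\,\sup_{t\ge t_0}\Big\|e^{NtA_{p_N}}\wh u_0(p)-e^{-tD|2\pi p|^{5/3}}\av{\wh u_0(p)}\Big\|_2 .
\end{multline*}
Fix $p\ne0$. By Lemma \ref{symbol}, $N\lambda(p_N)\to D|2\pi p|^{5/3}>0$. Therefore $e^{-Nt\lambda(p_N)}\to e^{-tD|2\pi p|^{5/3}}$ uniformly in $t\ge0$, and by Lemma \ref{key} the integrand tends to $0$. The integrand is at most $2\|\wh u_0(p)\|_2$, so dominated convergence proves \eqref{main}. The last assertion follows from the Cauchy--Schwarz inequality if $t>0$, and is the definition of $\bar u_0$ if $t=0$.\qed

\subsection{The associated Markov process}

The stable limit theorem that \cite{SSS} uses to prove Theorem \ref{thm2} also follows from our two lemmas. Let $(K(t),I(t))$ be the jump process on $X$ generated by $\gamma\cL$, and let $Z(t)=\frac1{2\pi}\int_0^tds\,\omega'(K(s))$.

\begin{theorem}
Start the process at $(k,j)$ with $k\ne0$. Then the finite-dimensional distributions of $N^{-3/5}Z(Nt)$ converge to those of the L\'evy process generated by $-D(-\Delta_y)^{5/6}$.
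\end{theorem}

\begin{proof}
Consider the increments of $N^{-3/5}Z(N\cdot)$ over consecutive intervals of lengths $\tau_1,\dots,\tau_n>0$, the first starting at $0$. By the Feynman--Kac formula, their joint characteristic function at $-2\pi(p_1,\dots,p_n)$, as a function of the starting point, is
\[
F_N=e^{N\tau_1A_{p_1/N^{3/5}}}\cdots e^{N\tau_nA_{p_n/N^{3/5}}}1 .
\]
By Lemmas \ref{key} and \ref{symbol} and contractivity, $F_N$ converges in $L^2$ to the constant $\exp(-D\sum_l\tau_l|2\pi p_l|^{5/3})$. So does $\av{rF_N}$, which proves the claim for the initial density $r$. If the process starts at $(k,j)$ with $k\neq0$, its first jump time $\sigma$ is finite and its state after that jump has density $r$. Since $Z(\sigma+t)-Z(\sigma)$ differs from $Z(t)$ by at most $\sigma\|\omega'\|_\infty/\pi$, the limit is the same.
\end{proof}

\appendix

\section{Positivity of the limit}\label{positive}

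We use the classical Gaussian smoothing of Wigner functions; see Lions and Paul \cite{LP}. Fix $t$, let $\chi(s)=(2/\epsilon)^{1/4}e^{-\pi s^2/\epsilon}$, and regard $\wh\psi_j$ as a periodic function on $\R$. Define
\[
\rho^\epsilon(y,k,j)=\frac12\,\E\Big|\int_\R ds\,e^{2\pi\ii sy/\epsilon}\chi(s)\,\wh\psi_j(k+s,t/\epsilon)\Big|^2\ge0 .
\]
Plancherel's theorem and the identity $\chi(s+\frac{\epsilon p}2)\chi(s-\frac{\epsilon p}2)=e^{-\pi\epsilon p^2/2}\chi(s)^2$ give
\[
\wh{\rho^\epsilon}(p,k,j)=e^{-\pi\epsilon p^2/2}\int_\R ds\,\chi(s)^2\,\wh\Omega^\epsilon(p,k+s,j,t).
\]
Since $\int\chi^2=1$, taking $p=0$ shows that the measure $\rho^\epsilon\,dy\,dk$ on $\R\times X$ has mass at most $K_0$. Its integral against $J^*$, for $J\in\bS$, equals $\av{\Omega^\epsilon(t),J_\epsilon}$, where
\[
\wh J_\epsilon(p,k,j)=e^{-\pi\epsilon p^2/2}\int_\R ds\,\chi(s)^2\,\wh J(p,k-s,j).
\]
Dominated convergence gives $\|J_\epsilon-J\|\to0$. By \eqref{bound}, the functional $\lim_\epsilon\Omega^\epsilon(t)$ is thus a limit of positive measures of bounded mass. As $\bS$ is dense in $C_0(\R\times X)$, the Riesz representation theorem shows that it is a finite positive measure.

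\section{Uniqueness for the Boltzmann equation}\label{unique}

Let finite positive measures $\mu(t)$ solve \eqref{weak}, and put $\zeta_n(y)=\exp(-\sqrt{1+y^2}/n)$. Then $|\mathcal G\zeta_n|\le C\zeta_n/n$. Applying Gronwall's inequality and letting $n\to\infty$, we see that the mass of $\mu(t)$ is at most that of $\mu(0)$.

Fix $p$, and for smooth $f$ on $X$ set $m_t(f)=\int e^{-2\pi\ii py}f^*\,d\mu(t)$. Take $J=\zeta_ne^{2\pi\ii py}f$ in \eqref{weak}, integrate in time and let $n\to\infty$. This gives
\[
m_t(f)=m_0(f)+\int_0^tds\,m_s(A_{-p}f).
\]
The operator $A_{-p}$ is bounded on $C(X)$ and preserves smoothness, so iteration yields $m_t(f)=m_0(e^{tA_{-p}}f)$. Hence $\mu(0)$ determines the Fourier transform of $\mu(t)$, and therefore $\mu(t)$ itself.

\end{document}
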